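\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Curv}{\mathrm{Curv}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfc}{\mathsf{c}}
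\newcommand{\sfN}{\mathsf{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Wasserstein lift and the large multiplicity limit\\ of Almgren's multivalued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit, as $Q\to\infty$, of the Dirichlet energy of Almgren's $Q$-valued maps, and of integral functionals with $p$-growth, in every dimension and codimension. The limit is a convex functional on measure-valued maps, in which the continuity equation is supplemented by conservation laws for the minors of order at most $p$. It coincides with the Wasserstein lift if and only if $p<2$ or one of the two dimensions is one. For the Dirichlet energy it contains an additional, explicit curvature term. We deduce the convergence of $Q$-valued semilinear Neumann problems, and we show that the minima of $Q$-valued Dirichlet problems converge to a supremum over calibrations. This settles a question of Lavenant: harmonic maps into the Wasserstein space are in general not limits of Almgren's minimizers. In particular, the two-valued square root is minimizing with every multiplicity, but it is not harmonic as a Wasserstein-valued map.
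\end{abstract}

\vspace{.5cm}

Keywords: optimal transport, Wasserstein space, $Q$-valued maps, $\Gamma$-convergence, calibration

\textbf{MSC [2020]: 49J45, 49Q15, 49Q20, 49Q22, 58E20}

\section{Introduction}

Many variational problems have natural solutions that take several values at each point. The best understood setting is Almgren's theory of $Q$-valued maps \cite{Alm,DS11}, which was built to describe branch points of area-minimizing surfaces. Such a map assigns to each point of a domain $\Omega\subseteq\R^d$ an unordered $Q$-tuple of points of $\R^n$, and its Dirichlet energy is the sum of the energies of its sheets.

Optimal transport offers a second setting. An unordered $Q$-tuple is an empirical measure, and Almgren's distance is, up to normalization, the quadratic Wasserstein distance. For a map $\gamma$ whose values are arbitrary probability measures, Brenier \cite{B01} proposed the energy
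\begin{equation}\label{e:dir}
\Dir(\gamma)=\min\Big\{\iint_{\Omega\times\R^n}|v|^2\,\dd\gamma_x(y)\,\dd x\ :\ \nabla_x\gamma+\Div_y(v\gamma)=0\Big\},
\end{equation}
whose theory was developed by Lavenant \cite{HL19,HL23}. Kroshnin, Lavenant and Vorotnikov \cite{KLV} recently applied this \emph{Wasserstein lift} to semilinear Neumann problems. They found that the lifted minimum can lie strictly below the classical one.

In their examples, as in the earlier ones of \cite{HL19,KR}, the competitor that beats all classical maps is two-valued and modelled on the complex square root. Since empirical measures are dense, one may suspect that branching is the whole explanation, and that the lifted problem is the limit of the $Q$-valued problems as $Q\to\infty$. Lavenant raised this question in \cite[Section 1.2]{HL19}, noting that the arguments of Almgren's theory depend heavily on $Q$. A positive answer would also provide a substitute for the superposition principle that Brenier asked for in \cite[Problem 3.1]{B01}, which fails for single-valued maps when $d\ge2$ \cite{HL19}.

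In this paper we compute the limit for all $d$ and $n$. Almgren's energies, divided by $Q$, $\Gamma$-converge to
\begin{equation}\label{e:dirinf}
\Dir_\infty(\gamma)=\min_{v,\Sigma}\Big\{\int|v|^2\dd\gamma+\int\sfN(\Sigma)\ :\ \nabla_x\gamma+\Div_y(v\gamma)=0,\ \ \Curv(\gamma,v)=\Div_y\Sigma\Big\}.
\end{equation}
Here $\Curv(\gamma,v)$ is $\gamma$ times the commutators of the vector fields $\p_{x_\alpha}+v_\alpha\cdot\nabla_y$, the unknown $\Sigma$ is a tensor-valued measure, and $\sfN$ is an explicit convex function comparable to a norm. Thus \textbf{a measure-valued map of finite energy is a limit in energy of multivalued maps exactly when its optimal velocity field satisfies the Frobenius integrability condition}. The gap found in \cite{KLV} therefore has two sources: branching, which multivalued maps capture, and curvature, which they do not. We show that both are present in the example of \cite{KLV} with a boundary potential.

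Formula \eqref{e:dirinf} is a case of a theorem for possibly nonconvex integrands with $p$-growth, $1<p<\infty$, whose limit retains precisely the minors of order at most $p$. For $p<2$ the limit is the Wasserstein lift, so an approximate multivalued superposition principle does hold in all dimensions. For $p\ge2$ and $d,n\ge2$, there are Lipschitz measure-valued maps that are not weak limits of any sequence of multivalued maps with bounded energy. For the Dirichlet problem with a fixed multivalued boundary datum, we prove that the minima converge to a supremum over calibrations. This is the counterpart for Almgren's energy of Federer's theorem on the least mass spanned by large multiples of a boundary \cite{Fed}.

The closest earlier result is due to De Rosa, Lei and Young \cite{DLY}, who build on work of Burago and Ivanov \cite{BI}. They show that affine maps minimize an integrand among $Q$-valued competitors for every $Q$ if and only if the integrand is polyconvex; see also \cite{DFS}, and \cite{DD} for fixed $Q$. That is the homogeneous case of our problem, and we borrow from these works the use of periodic families of rational planes. Here the limit object is an arbitrary measure-valued map, and the usual interpolation lemmas cannot be used to glue local constructions, because their constants depend on $Q$. We instead perform one global construction, in which periodic fillings are modulated by slowly varying densities. The integrand of our limit is the parametric polyconvex extension from the theory of Cartesian currents \cite{GMS}, and relaxations to currents were proposed for numerical purposes in \cite{MC}. Approximation of closed measures by cycles that need not be graphs is studied in \cite{RZ}. For $n=1$, the absence of a relaxation gap is proved in \cite{KR}.

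In Sections~\ref{s:meas} and~\ref{s:multi}, we recall what we need about measure-valued and multivalued maps. Section~\ref{s:minors} extends the continuity equation to minors, and Section~\ref{s:energy} defines the limit energy. The polyhedral construction is carried out in Section~\ref{s:poly}, and the main result, Theorem~\ref{t:main}, is proved in Section~\ref{s:gamma}. In Section~\ref{s:comp}, we compare the limit with the Wasserstein lift and derive \eqref{e:dirinf}. Sections~\ref{s:neu} and~\ref{s:diri} treat the Neumann and Dirichlet problems, and Section~\ref{s:ex} contains the examples. Three approximation lemmas are proved in Appendix~\ref{s:app}.

\section{Preliminaries}

\subsection{Measure-valued maps}\label{s:meas}

Throughout, $\Omega\subseteq\R^d$ is open, bounded and connected, with Lipschitz boundary. Points of $\R^d\times\R^n$ are written $z=(x,y)$, and $|A|$ is the Frobenius norm of $A\in\R^{n\times d}$. We fix $1<p<\infty$ and $W:\R^{n\times d}\to[0,\infty)$ such that, for some $c,C>0$,
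\begin{equation}\label{e:W}
W(A)\ge c|A|^p-C,\qquad |W(A)-W(B)|\le C(1+|A|+|B|)^{p-1}|A-B|.
\end{equation}

We identify a measurable map $\gamma:\Omega\to\cP(\R^n)$ with the measure $\dd\gamma_x(y)\,\dd x$. Weak convergence of maps means narrow convergence of these measures, and it is metrizable. A \emph{velocity field} of $\gamma$ is a field $v\in L^1(\gamma;\R^{n\times d})$ such that, in the sense of distributions in $\Omega\times\R^n$,
\begin{equation}\label{e:CE}
\p_{x_\alpha}\gamma+\Div_y(v_\alpha\gamma)=0,\qquad\alpha=1,\dots,d,
\end{equation}
where the $v_\alpha$ are the columns of $v$. With $W^{**}$ the convex envelope of $W$, the Wasserstein lift of $u\mapsto\int_\Omega W(Du)$ is
\[
\cW(\gamma)=\inf\Big\{\int W^{**}(v)\,\dd\gamma\ :\ v\text{ is a velocity field of }\gamma\Big\}.
\]
For $W(A)=|A|^2$ this is \eqref{e:dir}. When $\Dir(\gamma)<\infty$, the optimal $v$ exists and is unique, and it is called the \emph{tangent} field \cite[Section 2.4]{KLV}.

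We also use convex functions of measures \cite{GS}, \cite[Section 2.6]{AFP}. Let $\Phi$ be the support function of a closed convex set $Z\ni0$. For a vector measure $T$, we write $\Phi(T)$ for the measure $\Phi(\dd T/\dd|T|)\,|T|$. Its total mass is the supremum of $\la T,\zeta\ra$ over continuous, compactly supported, $Z$-valued $\zeta$. In particular, this mass is weakly-$\star$ lower semicontinuous and does not increase when $T$ is replaced by an image measure. By Jensen's inequality, $\Phi(T*\rho)\le\Phi(T)*\rho$ for every mollifier $\rho$.

\subsection{Multivalued maps}\label{s:multi}

Let $\cA_Q\subset\cP(\R^n)$ be the set of measures $Q^{-1}\sum_{i=1}^Q\delta_{y_i}$, with the quadratic Wasserstein distance. With this normalization, $\cA_q\subseteq\cA_Q$ when $q$ divides $Q$. A map is \emph{multivalued} if it takes values in some $\cA_Q$. We use the following facts from \cite[Chapters 1, 2 and 4]{DS11}.
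\begin{enumerate}[label=(Q\arabic*)]
\item A map $u=Q^{-1}\sum_i\delta_{u_i}$ in $W^{1,p}(\Omega,\cA_Q)$ is approximately differentiable a.e., and $Du_i=Du_j$ a.e.\ on $\{u_i=u_j\}$. Hence $Du(x,y)$ is well defined for $u$-a.e.\ $(x,y)$.
\item A Lipschitz map from a subset of $\R^d$ to $\cA_Q$ extends to $\R^d$, with Lipschitz constant multiplied by at most $C(d,n,Q)$. Lipschitz maps on $\R^d$ are differentiable a.e.
\item For $u\in W^{1,p}(\Omega,\cA_Q)$ and large $\lambda$, there are $C\lambda$-Lipschitz $Q$-valued maps $u^\lambda$ with $\lambda^p\,|\{u^\lambda\ne u\}|\to0$ as $\lambda\to\infty$.
\end{enumerate}
The normalized energy of $u\in W^{1,p}(\Omega,\cA_Q)$ is
\[
\cW_Q(u)=\int_{\Omega\times\R^n} W(Du)\,\dd u=\frac1Q\int_\Omega\sum_{i=1}^QW(Du_i)\,\dd x,
\]
and $\cW_Q=+\infty$ on all other measure-valued maps. For $W(A)=|A|^2$ we write $\Dir_Q$. A convex combination of multivalued Sobolev maps with rational weights is again such a map, and its energy is the same combination of the energies. We will also need to subtract sheets.

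\begin{lem}\label{l:sum}
Let $u^1,\dots,u^s$ be Lipschitz multivalued maps on $\Omega$, let $E_i\subseteq\Omega$ be Borel sets, and let $a_i\in\mathbb Q$. Set
\[
\mu=\sum_ia_i\one_{E_i}u^i,\qquad J=\sum_ia_i\one_{E_i}Du^i\,u^i.
\]
Assume that $\mu\ge0$, $\mu\ne0$ and $\nabla_x\mu+\Div_yJ=0$. Then $\mu=mu$, where $m>0$ is a constant and $u$ is a Lipschitz $Q$-valued map for some $Q$. Moreover,
\[
m\,\cW_Q(u)=\sum_ia_i\int_{E_i\times\R^n}W(Du^i)\,\dd u^i .
\]
\end{lem}

\begin{proof}
By (Q1) for the average of the $u^i$, there is one bounded field $v$ such that $Du^i=v$ holds $u^i$-a.e.\ for all $i$. Thus $J=v\mu$. Testing the equation with functions of $x$ shows that $\mu_x(\R^n)$ is a constant $m$, necessarily rational. Hence $u=\mu/m$ takes values in some $\cA_Q$.

For $\varphi\in C^1_c(\R^n)$, the function $x\mapsto\int\varphi\,\dd u_x$ has partial derivatives $\int\nabla\varphi\cdot v_\alpha\,\dd u_x$. By Kantorovich--Rubinstein duality, $u$ is Lipschitz for the Wasserstein distance of order one, which is equivalent on $\cA_Q$ to that of order two. By the chain rule, the same derivatives equal $\int\nabla\varphi\cdot(Du)_\alpha\,\dd u_x$. Since $u_x$ has finite support, letting $\varphi$ range over a countable dense set gives $Du=v$. The formula for the energy follows.
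\end{proof}

\subsection{The continuity equation for minors}\label{s:minors}

Let $\Lambda$ be the space of $d$-vectors of $\R^{d+n}$. For $A\in\R^{n\times d}$, set
\[
M(A)=(e_1,Ae_1)\wedge\dots\wedge(e_d,Ae_d)\in\Lambda .
\]
The \emph{vertical degree} of a coordinate multivector or form is the number of its factors that come from $\R^n$. We write $\xi^{(j)}$ for the part of $\xi\in\Lambda$ of vertical degree $j$. The part $\xi^{(0)}$ is identified with the number $\la\dd x,\xi\ra$, where $\dd x=\dd x_1\wedge\dots\wedge\dd x_d$. The coordinates of $M(A)^{(j)}$ are, up to sign, the minors of $A$ of order $j$. We put
\[
k=\min\{\lfloor p\rfloor,d,n\},\qquad V=\{\xi\in\Lambda:\ \xi^{(j)}=0\text{ for }j>k\},
\]
and we denote by $\xi\mapsto\bar\xi$ the projection onto $V$. By \eqref{e:W},
\begin{equation}\label{e:minor}
|\bar M(A)|\le C(1+W(A)).
\end{equation}
Let $\cF$ be the space of smooth $(d-1)$-forms on $\R^{d+n}$ all of whose terms have vertical degree at most $k-1$. For $\omega\in\cF$, the form $\dd\omega$ has vertical degree at most $k$.

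\begin{defi}
Let $U\subseteq\R^d$ be open. A $V$-valued measure $T$ is \emph{closed over $U$} if $\la T,\dd\omega\ra=0$ for every $\omega\in\cF$ with compact support in $U\times\R^n$.
\end{defi}

If $T$ is finite, a cutoff in $y$ extends this identity to the $\omega\in\cF$ that vanish for $x$ outside a compact subset of $U$ and for which $\omega$ and $\dd\omega$ are bounded on the support of $T$. The forms of vertical degree $0$ give exactly the equation $\nabla_xT^{(0)}+\Div_yT^{(1)}=0$. For a $\Lambda$-valued measure $\hat T$, that is, a current, $\p\hat T=0$ has its usual meaning, with all $(d-1)$-forms as test forms.

For a Lipschitz $Q$-valued map $u$, the measure $\hat T_u=M(Du)\,u$ is $Q^{-1}$ times the current carried by the graph of $u$, and $\p\hat T_u=0$ in $\Omega\times\R^n$ \cite[Theorem 2.1]{DS15}. By (Q3) and \eqref{e:minor}, it follows that
\begin{equation}\label{e:Tu}
T_u:=\bar M(Du)\,u\quad\text{is finite and closed over $\Omega$ for every }u\in W^{1,p}(\Omega,\cA_Q).
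\end{equation}

\subsection{The limit energy}\label{s:energy}

For $\xi\in\Lambda$, define
\[
\Phi(\xi)=\sup_{\zeta\in Z}\la\zeta,\xi\ra,\qquad Z=\{\zeta\in\Lambda^*:\ \la\zeta,M(A)\ra\le W(A)\text{ for all }A\}.
\]

\begin{lem}\label{l:Phi}
The function $\Phi$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $\zeta\in Z$ has vertical degree at most $k$. Hence $\Phi(\xi)=\Phi(\bar\xi)$.
\item We have $\Phi(M(A))\le W(A)$. The set $Z+\dd x$ contains a neighbourhood of $0$ in $V^*$, so $|\bar\xi|\le C(\Phi(\xi)+\xi^{(0)})$.
\item If $\Phi(\xi)<\infty$ and $\eps>0$, there are finitely many numbers $a_j\ge0$ and matrices $A_j$ with $|\xi-\sum_ja_jM(A_j)|<\eps$ and $\sum_ja_jW(A_j)<\Phi(\xi)+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that the polynomial $A\mapsto\la\zeta,M(A)\ra$ has degree $j>p$. By the growth of $W$, its leading homogeneous part is nonpositive. That part has mean zero on $[-1,1]^{nd}$, as every minor of positive order does. So it vanishes, a contradiction. The claim follows because the minors are linearly independent.

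(ii) This follows from the definition of $Z$ and from \eqref{e:minor}.

(iii) It suffices to show that $(\xi,\Phi(\xi))$ belongs to the closed convex cone generated by $(0,1)$ and the pairs $(M(A),W(A))$. If it does not, separation gives $\zeta$ and $s\ge0$ such that $\la\zeta,M(A)\ra\le sW(A)$ for all $A$ and $\la\zeta,\xi\ra>s\Phi(\xi)$. If $s>0$, then $\zeta/s\in Z$, which contradicts the definition of $\Phi$. If $s=0$, all positive multiples of $\zeta$ lie in $Z$, so $\Phi(\xi)=\infty$.
\end{proof}

\begin{defi}
For a measure-valued map $\gamma$, we set
\[
\cW_\infty(\gamma)=\inf\Big\{\int_{\Omega\times\R^n}\Phi(T)\ :\ T\text{ is finite, $V$-valued and closed over }\Omega,\ \ T^{(0)}=\gamma\Big\}.
\]
For $W(A)=|A|^2$ we write $\Dir_\infty$.
\end{defi}

This functional is convex. By Lemma~\ref{l:Phi}(ii) and weak-$\star$ compactness, the infimum is attained when it is finite. By \eqref{e:Tu}, we have $\cW_\infty\le\cW_Q$ for every $Q$.

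\section{The large multiplicity limit}

\subsection{The polyhedral construction}\label{s:poly}

Let $\cG\subset\R^{d+n}$ be a lattice of covolume one, with basis $f_1,\dots,f_{d+n}$. An affine plane is \emph{rational} if its direction is spanned by vectors of $\cG$. We choose the basis so that \emph{every rational $d$-plane is a graph over $\R^d$}. This is possible because it excludes only countably many proper algebraic sets of bases. The set $\cS$ of matrices $A$ whose graph $\Pi_A$ is rational is dense in $\R^{n\times d}$.

For $A\in\cS$, the set $\Pi_A+\cG$ is the union of the graphs $y=Ax+b$, where $b$ runs over a lattice of $\R^n$. Let $\kappa_A$ be the covolume of that lattice. Since $(x,y)\mapsto(x,y-Ax)$ preserves volume, the projection of $\Pi_A\cap\cG$ to $\R^d$ is a lattice of covolume $1/\kappa_A$.

We orient rational $d$-planes as graphs. A real polyhedral chain carried by such planes is then described by its signed multiplicity function. We identify it with the measure obtained by lifting $\dd x$ to each graph and multiplying by the multiplicity. For $\theta\in C_c^\infty(\R^{d+n})$, $A\in\cS$ and $h>0$, let $[\theta,A]_h$ be the measure with multiplicity $h^n\kappa_A\theta$ on $\Pi_A+h\cG$. Riemann sums in $b$ give
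\begin{equation}\label{e:riemann}
\int_{\Omega\times\R^n}\varphi\,\dd[\theta,A]_h\ \xrightarrow[h\to0]{}\ \int_{\Omega\times\R^n}\varphi\,\theta\,\dd z\qquad\text{for all }\varphi\in C(\R^{d+n}).
\end{equation}

The next proposition joins several such families of planes into an exact cycle. The error is dominated by a small combination of entire affine graphs, and adding those graphs will later restore positivity.

\begin{prop}\label{p:poly}
Let $O\subset\R^{d+n}$ be open and bounded, and let $\hat T\in C_c^\infty(O,\Lambda)$ satisfy $\p\hat T=0$ near $\bar\Omega\times\R^n$. Let $\eps>0$, and let finitely many $\theta_j\in C_c^\infty(O)$ and $A_j\in\cS$ satisfy
\[
\Big|\hat T-\sum_j\theta_jM(A_j)\Big|\le\eps .
\]
For all small $h$, there exist a polyhedral $d$-chain $P_h$ supported in $O$ and a finite positive combination $Y_h$ of entire affine graphs, both with rational coefficients and carried by rational planes, such that
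\begin{equation}\label{e:poly}
\p P_h=0\ \text{ in }\Omega\times\R^n,\qquad\Big|P_h-\sum_j[\theta_j,A_j]_h\Big|\le Y_h .
\end{equation}
All planes of $Y_h$ meet $O$. Moreover, $Y_h=Y_h'+Y_h''$, where $Y'_h$ has total weight at most $C_0\eps$ and slopes at most $C_0$, while $Y_h''$ has total weight at most $C_1h$ and slopes at most $C_1$. The constant $C_0$ depends only on $O$ and $\cG$, and $C_1$ does not depend on $h$.
\end{prop}

\begin{proof}
\emph{1st step: a periodic complex.} Choose finitely many nonzero linear forms $\ell$ that take integer values on $\cG$. We require that they include the coordinates in the basis $(f_i)$, and that each $\Pi_{A_j}$ is the intersection of some of their kernels. The hyperplanes $\{\ell=i\}$, $i\in\mathbb Z$, cut $\R^{d+n}$ into a locally finite $\cG$-periodic complex $K$ of convex polytopes, which refines the cubical complex of $\cG$. The $d$-skeleton of $K$ is a union of entire rational planes with finitely many directions, and it contains each $\Pi_{A_j}+\cG$.

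Periodic real chains of $K$ are the cellular chains of the torus $\R^{d+n}/\cG$. By de Rham's theorem, the $d$-th real homology group of this torus is $\Lambda$, and the class of a cycle is the integral of its tangent $d$-vector. Let $c_j$ be the periodic cycle with multiplicity $\kappa_{A_j}$ on $\Pi_{A_j}+\cG$. By the definition of $\kappa_{A_j}$, its class is $M(A_j)$.

Let $(f_I)$ be the basis of $\Lambda$ induced by $(f_i)$. For $\xi=\sum_I\xi_If_I$, let $\square(\xi)$ be the periodic cycle with coefficient $\xi_I$ on every cubical $d$-face parallel to, and oriented by, $f_I$. Its class is $\xi$. Therefore there are periodic $(d+1)$-chains $b_j$ of $K$ with
\begin{equation}\label{e:fill}
\p b_j=c_j-\square(M(A_j)).
\end{equation}

\emph{2nd step: a cubical cycle.} Let $\sigma$ be a cubical $d$-face of $h\cG$, oriented by $f_I$. Its dual face $\sigma^*$ is the $n$-dimensional parallelotope with the same center and with edges $hf_i$, $i\notin I$. Let $X_h$ be the chain whose coefficient on $\sigma$ is $h^n$ times the mean of $\hat T_I$ over $\sigma^*$. By the fundamental theorem of calculus, the coefficient of $\p X_h$ on a $(d-1)$-face is $h^{n+1}$ times the mean of the corresponding component of $\p\hat T$ over the dual $(n+1)$-face. Thus $\p X_h=0$ in $\Omega\times\R^n$ for small $h$.

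\emph{3rd step: modulating the fillings.} For a periodic chain $b=\sum_\sigma b_\sigma\sigma$ and $\theta\in C_c^\infty(O)$, define the finite chain
\[
\theta\cdot b=h^n\sum_\sigma\theta(hz_\sigma)\,b_\sigma\,(h\sigma)
\]
of $hK$, where $z_\sigma$ is the barycenter of $\sigma$. Since $\theta$ is Lipschitz, all coefficients of $\p(\theta\cdot b)-\theta\cdot\p b$ are $\mathcal O(h^{n+1})$. Set
\[
P_h=X_h+\sum_j\p(\theta_j\cdot b_j).
\]
For small $h$ this chain is supported in $O$, and $\p P_h=\p X_h$. By \eqref{e:fill},
\[
P_h=\sum_j\theta_j\cdot c_j+\Big(X_h-\sum_j\theta_j\cdot\square(M(A_j))\Big)+\mathcal O(h^{n+1}).
\]
The multiplicities of $\theta_j\cdot c_j$ and $[\theta_j,A_j]_h$ differ by $\mathcal O(h^{n+1})$. The chain in parentheses lies in the cubical skeleton, and its coefficients are at most $C(\cG)\eps h^n+\mathcal O(h^{n+1})$ in absolute value.

The condition $\p P_h=0$ in $\Omega\times\R^n$ is a finite homogeneous linear system with integer entries in the nonzero coefficients of $P_h$. Rational solutions are dense among its real solutions. We can therefore make the coefficients rational by changing them by at most $h^{n+1}$.

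\emph{4th step: dominating the error.} Let $Y_h'$ consist of the $d$-planes of the cubical skeleton that meet $O$, each with weight $C(\cG)\eps h^n$. Let $Y_h''$ consist of all $d$-planes of the skeleton of $hK$ that meet $O$, each with weight a large multiple of $h^{n+1}$. We round the weights up to rational numbers. Then \eqref{e:poly} holds. Each family has $\mathcal O(h^{-n})$ planes, and for the first one the implied constant and the slopes depend only on $O$ and $\cG$.
\end{proof}

\subsection{Convergence of the energies}\label{s:gamma}

We can now prove the main result.

\begin{theo}\label{t:main}
Let $d,n\ge1$ and $1<p<\infty$, and let $W$ satisfy \eqref{e:W}. Then $\cW_Q$ $\Gamma$-converges to $\cW_\infty$ as $Q\to\infty$. That is, for every measurable $\gamma:\Omega\to\cP(\R^n)$:
\begin{enumerate}[label=(\roman*)]
\item if $u_Q\to\gamma$ weakly, then $\liminf_Q\cW_Q(u_Q)\ge\cW_\infty(\gamma)$;
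\item if $\cW_\infty(\gamma)<\infty$, there are Lipschitz, piecewise affine maps $u_Q:\Omega\to\cA_Q$ such that $u_Q\to\gamma$ weakly and $\cW_Q(u_Q)\to\cW_\infty(\gamma)$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{1st step: the lower bound.} Pass to a subsequence that realizes the lower limit, which we may assume finite. By \eqref{e:minor}, the measures $T_{u_Q}$ are bounded. Any weak-$\star$ limit point $T$ is closed over $\Omega$ by \eqref{e:Tu}, and $T^{(0)}=\gamma$. Lower semicontinuity and the inequality $\int\Phi(T_{u_Q})\le\cW_Q(u_Q)$ give (i).

\emph{2nd step: reductions.} Let $u$ be Lipschitz and $q$-valued, and write $Q=aq+b$ with $0\le b<q$. The $Q$-valued maps $(aq\,u+b\,\delta_0)/Q$ converge to $u$ weakly and in energy. By (i) and a diagonal argument, it is thus enough to find Lipschitz piecewise affine maps, of any multiplicity, that are arbitrarily close to $\gamma$ and whose energy exceeds $\cW_\infty(\gamma)$ by arbitrarily little.

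Let $T$ be optimal for $\cW_\infty(\gamma)$. With the notation of Appendix~\ref{s:app}, push $T$ forward by $(\Psi_t^{-1},\tau_R)$. The result has bounded support and is closed over the neighbourhood $\Psi_t^{-1}(\Omega)$ of $\bar\Omega$. Then mollify it in $(x,y)$. Taking $R$ large, $t$ small and the mollifier narrow, in this order, we change $T^{(0)}$ over $\Omega$ arbitrarily little in the weak topology. By Lemma~\ref{l:push}, we also increase $\int_{\Omega\times\R^n}\Phi(T)$ arbitrarily little.

So we may assume that $T$ is smooth and closed over a neighbourhood $U$ of $\bar\Omega$, that it vanishes for large $|y|$, that each $T^{(0)}(x,\cdot)$ is a probability density, and that $\Phi(T(z))<\infty$ for all $z$.

\emph{3rd step: the upper bound.} Complete $T$ by Lemma~\ref{l:complete}, and multiply the result by a nonnegative function in $C_c^\infty(U)$ equal to $1$ near $\bar\Omega$. This gives $\hat T\in C_c^\infty(O,\Lambda)$, for some bounded open set $O$, with $\Phi(\hat T)$ finite everywhere. Near $\bar\Omega\times\R^n$, we have $\p\hat T=0$ and the projection of $\hat T$ onto $V$ is $T$.

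Fix $\eps>0$. Take $\theta_j\ge0$ and $A_j\in\cS$ from Lemma~\ref{l:slopes}, and then $P_h$ and $Y_h$ from Proposition~\ref{p:poly}. The chain $\mu_h=P_h+Y_h$ has no boundary in $\Omega\times\R^n$, and
\[
0\le\sum_j[\theta_j,A_j]_h\le\mu_h\le\sum_j[\theta_j,A_j]_h+2Y_h .
\]
By Lemma~\ref{l:sum}, $\mu_h=m_hu_h$ over $\Omega$, where $u_h$ is Lipschitz, piecewise affine and $Q_h$-valued for some $Q_h$. We use \eqref{e:riemann}, Lemma~\ref{l:slopes} and the bounds on $Y_h$. For every continuous $\varphi$ with $|\varphi|\le1$, they give
\begin{gather*}
\limsup_{h\to0}\Big|m_h\int\varphi\,\dd u_h-\int_{\Omega\times\R^n}\varphi\,T^{(0)}\dd z\Big|\le C\eps,\\
\limsup_{h\to0}m_h\cW_{Q_h}(u_h)\le\int_{\Omega\times\R^n}\Phi(T)\,\dd z+C\eps,
\end{gather*}
with $C$ independent of $\eps$. The choice $\varphi=1$ shows that $\limsup_h|m_h-1|\le C\eps/|\Omega|$. Letting $\eps\to0$ finishes the proof.
\end{proof}

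\subsection{Comparison with the Wasserstein lift}\label{s:comp}

For $A\in\R^{n\times d}$, let $(A\wedge A)^{ij}_{\alpha\beta}=A^i_\alpha A^j_\beta-A^i_\beta A^j_\alpha$. On arrays that are antisymmetric in $(i,j)$ and in $(\alpha,\beta)$, define
\[
\sfN(H)=\sup\{\la\zeta,H\ra\ :\ \la\zeta,A\wedge A\ra\le|A|^2\text{ for all }A\}.
\]
The admissible $\zeta$ form a neighbourhood of $0$, which is bounded because the quadratic forms $\la\zeta,A\wedge A\ra$ are traceless. Hence $\sfN(H)$ is comparable to $|H|$. For $d=n=2$, we have $\sfN(H)=2|H^{12}_{12}|$.

The \emph{curvature} of a velocity field $v\in L^2(\gamma)$ is the distribution
\[
\Curv(\gamma,v)^i_{\alpha\beta}=\p_{x_\alpha}(v^i_\beta\gamma)-\p_{x_\beta}(v^i_\alpha\gamma)-\sum_j\p_{y_j}\big((v\wedge v)^{ij}_{\alpha\beta}\,\gamma\big).
\]
We call $v$ \emph{flat} if its curvature vanishes. For smooth $\gamma$ and $v$, equation \eqref{e:CE} turns this expression into
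\[
\gamma\,\big(\p_{x_\alpha}v_\beta-\p_{x_\beta}v_\alpha+v_\alpha\cdot\nabla_yv_\beta-v_\beta\cdot\nabla_yv_\alpha\big).
\]
So flatness is the Frobenius condition for the system $Du=v(x,u)$.

\begin{theo}\label{t:comp}
The limit energy and the Wasserstein lift are related as follows.
\begin{enumerate}[label=(\roman*)]
\item The functionals $\cW_\infty$ and $\cW$ coincide if and only if $p<2$ or $\min\{d,n\}=1$.
\item For $d,n\ge2$, the functional $\Dir_\infty$ is given by \eqref{e:dirinf}. There $\Sigma$ ranges over finite measures with values in the arrays above, and $(\Div_y\Sigma)^i_{\alpha\beta}=\sum_j\p_{y_j}\Sigma^{ij}_{\alpha\beta}$.
\item Let $d,n\ge2$ and $\Dir(\gamma)<\infty$. There are $Q$-valued maps $u_Q\to\gamma$ with $\Dir_Q(u_Q)\to\Dir(\gamma)$ if and only if the tangent field of $\gamma$ is flat.
\end{enumerate}
\end{theo}

\begin{proof}
(i) The condition says that $k=1$. In that case, elements of $V$ are pairs $(a,J)\in\R\times\R^{n\times d}$, and $Z$ is the set of affine minorants of $W$. Hence $\Phi(a,av)=aW^{**}(v)$ for $a>0$. Since $W$ is superlinear, $\Phi(0,J)=\infty$ for $J\ne0$. A competitor of finite energy therefore has the form $T=(\gamma,v\gamma)$, and it is closed exactly when \eqref{e:CE} holds. Thus $\cW_\infty=\cW$. For $k\ge2$, Example~\ref{ex:lip} below gives a map with $\cW(\gamma)<\infty=\cW_\infty(\gamma)$.

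(ii) Now elements of $V$ are triples $(a,J,H)$, and $\bar M(A)=(1,A,A\wedge A)$. A triple $(\zeta_0,\zeta_1,\zeta_2)$ belongs to $Z$ exactly when $\zeta_0+\la\zeta_1,A\ra$ is a minorant of the quadratic form $|A|^2-\la\zeta_2,A\wedge A\ra$. A quadratic form with an affine minorant is nonnegative, hence convex, hence the supremum of its affine minorants. Maximizing first in $(\zeta_0,\zeta_1)$ and then in $\zeta_2$, we obtain
\[
\Phi(a,av,H)=a|v|^2+\sfN(H-a\,v\wedge v)\quad(a\ge0),\qquad\Phi(0,J,H)=\infty\quad(J\ne0).
\]
So the competitors of finite energy have the form $T=(\gamma,\,v\gamma,\,(v\wedge v)\gamma+\Sigma)$, and $\Phi(T)=|v|^2\gamma+\sfN(\Sigma)$.

It remains to express that $T$ is closed. Forms of vertical degree $0$ give \eqref{e:CE}. The forms of vertical degree $1$ are sums of forms $\omega=\varphi\,\dd y_i\wedge\bigwedge_{\sigma\ne\alpha,\beta}\dd x_\sigma$, for which
\[
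\pm\la\dd\omega,M(A)\ra=\p_{x_\alpha}\varphi\,A^i_\beta-\p_{x_\beta}\varphi\,A^i_\alpha-\sum_j\p_{y_j}\varphi\,(A\wedge A)^{ij}_{\alpha\beta}.
\]
They give $\Curv(\gamma,v)=\Div_y\Sigma$.

(iii) By (ii), $\Dir\le\Dir_\infty$. By Theorem~\ref{t:main}, the maps $u_Q$ thus exist if and only if $\Dir_\infty(\gamma)=\Dir(\gamma)$. As the minimum in \eqref{e:dirinf} is attained, this happens if and only if the tangent field is admissible with $\Sigma=0$.
\end{proof}

\begin{rmk}
Flatness is a strong restriction even for smooth maps. Let $\gamma_x$ be the centered Gaussian with smooth positive definite covariance $G(x)$, $x\in\bar\Omega$. The tangent field is $v_\alpha=S_\alpha(x)y$, where $S_\alpha$ is the symmetric solution of $\p_{x_\alpha}G=S_\alpha G+GS_\alpha$. The antisymmetric part of the flatness condition says that the matrices $S_\alpha(x)$ commute. Hence $\Dir_\infty(\gamma)>\Dir(\gamma)$ as soon as they fail to commute at one point.
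\end{rmk}

\subsection{The Neumann problem}\label{s:neu}

Let $F$ and $F_b$ be Carath\'eodory functions on $\Omega\times\R^n$ and $\p\Omega\times\R^n$. We assume that for some $0\le s<r\le2$, one of them is at least $c|y|^r-C$, the other is at least $-C(1+|y|^s)$, and both are at most $C(1+|y|^r)$. A map with $\Dir(\gamma)<\infty$ has a trace $\gamma^b$ \cite[Theorem 2.8]{KLV}, and we set
\[
\mathcal V(\gamma)=\iint_{\Omega\times\R^n}F\,\dd\gamma_x\,\dd x+\iint_{\p\Omega\times\R^n}F_b\,\dd\gamma^b_x\,\dd\mathcal H^{d-1}(x).
\]
As in \cite{KLV}, the value is $+\infty$ if the negative parts are not integrable. Consider
\[
\EE=\tfrac12\Dir+\mathcal V,\qquad\EE_\infty=\tfrac12\Dir_\infty+\mathcal V,\qquad\EE_Q=\tfrac12\Dir_Q+\mathcal V,
\]
with infima $\sfe$, $\sfe_\infty$ and $\sfe_Q$. Thus $\sfe$ is the value of the lifted Neumann problem of \cite{KLV}, and $\sfe_1$ is the classical value. Clearly $\sfe\le\sfe_\infty\le\sfe_Q\le\sfe_1<\infty$.

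\begin{theo}\label{t:neu}
We have $\lim_Q\sfe_Q=\sfe_\infty$. If $\EE_Q(u_Q)-\sfe_Q\to0$, then $(u_Q)$ is weakly relatively compact and its limit points minimize $\EE_\infty$. For $d,n\ge2$, the equality $\sfe=\sfe_\infty$ holds if and only if $\EE$ has a minimizer whose tangent field is flat.
\end{theo}

\begin{proof}
The proof of \cite[Theorem 3.2]{KLV} shows the following. If $\EE$ is bounded above along a sequence, then the Dirichlet energies and the $r$-th moments of the maps and of their traces are bounded. Moreover, a subsequence converges weakly, and $\mathcal V$ is lower semicontinuous along it. Since $\EE\le\EE_Q$, this applies to $(u_Q)$. By Theorem~\ref{t:main}(i), the limit $\gamma^*$ of a convergent subsequence satisfies $\EE_\infty(\gamma^*)\le\liminf\sfe_Q$ along that subsequence.

Conversely, let $\EE_\infty(\gamma)<\infty$, and let $w_Q\to\gamma$ be given by Theorem~\ref{t:main}(ii). Composing $w_Q$ with the $1$-Lipschitz truncation $\tau_R$ of Appendix~\ref{s:app} does not increase $\Dir_Q$. The traces $w_Q^b$ converge weakly to $\gamma^b$ by \cite[Theorem 2.8]{KLV}, and integrals of bounded Carath\'eodory functions pass to weak limits by \cite[Lemma A.1]{KLV}. Hence
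\[
\limsup_Q\sfe_Q\le\tfrac12\Dir_\infty(\gamma)+\int F(x,\tau_R(y))\,\dd\gamma+\int F_b(x,\tau_R(y))\,\dd\gamma^b .
\]
The $r$-th moments of $\gamma$ and $\gamma^b$ are finite, so the right-hand side tends to $\EE_\infty(\gamma)$ as $R\to\infty$. This proves the first two claims, and shows that $\sfe_\infty$ is attained. Therefore $\sfe=\sfe_\infty$ if and only if some minimizer of $\EE$ satisfies $\Dir_\infty=\Dir$, and Theorem~\ref{t:comp} gives the last claim.
\end{proof}

\subsection{The Dirichlet problem}\label{s:diri}

We return to a general $W$ and prescribe the boundary values exactly. Fix a bounded Lipschitz map $g:\R^d\to\cA_q$. For multiples $Q$ of $q$, let
\[
D_Q=\inf\{\cW_Q(u|_\Omega)\ :\ u\in W^{1,p}_{\rm loc}(\R^d,\cA_Q),\ u=g\text{ a.e.\ outside }\Omega\}.
\]
A \emph{calibration} is a form $\omega\in\cF$ such that $\omega$ and $\dd\omega$ are bounded on $\bar\Omega\times\R^n$ and
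\[
\la\dd\omega(z),M(A)\ra\le W(A)\qquad\text{for all }z\in\bar\Omega\times\R^n,\ A\in\R^{n\times d}.
\]

\begin{theo}\label{t:diri}
We have
\[
\lim_{l\to\infty}D_{lq}=\inf_{l\ge1}D_{lq}=\sup\Big\{\int_{\Omega\times\R^n}\la\dd\omega,M(Dg)\ra\,\dd g\ :\ \omega\text{ is a calibration}\Big\}.
\]
In particular, $g$ is minimizing in $\Omega$ with every multiplicity if and only if there are calibrations $\omega_j$ with $\la\dd\omega_j,M(Dg)\ra\to W(Dg)$ in $L^1(\one_\Omega\, g)$.
\end{theo}

The dual of the Wasserstein Dirichlet problem \cite{B01,HL19} is a supremum of the same type, in which only forms of vertical degree $0$ are allowed.

\begin{proof}
Call the supremum $\sfc$. In this proof, $C$ is independent of the parameters $t$, $\eps$ and $h$.

\emph{1st step: the easy inequalities.} Convex combinations of competitors show that $l\mapsto lD_{lq}$ is subadditive, so the limit exists and equals the infimum. If $u$ is a competitor, then $T_u-T_g$ is finite, closed over $\R^d$, and supported in $\bar\Omega\times\R^n$. For a calibration $\omega$ we thus have $\la\one_\Omega T_g,\dd\omega\ra=\la\one_\Omega T_u,\dd\omega\ra\le\cW_Q(u|_\Omega)$. Hence $0\le\sfc\le D_Q$.

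\emph{2nd step: duality.} Let $\mathsf p$ be the gauge of the convex set of those $\zeta\in C_0(\bar\Omega\times\R^n,V^*)$ that take values in $Z+\dd x$. It is sublinear, and it is continuous by Lemma~\ref{l:Phi}(ii). Put $\omega_*=x_1\,\dd x_2\wedge\dots\wedge\dd x_d$. If $\omega\in\cF$ has compact support and $s>\mathsf p(\dd\omega)$, then $\omega/s-\omega_*$ is a calibration. Therefore
\[
\la\one_\Omega T_g,\dd\omega\ra\le(\sfc+|\Omega|)\,\mathsf p(\dd\omega).
\]
The Hahn--Banach theorem gives a finite $V$-valued measure $T$ on $\bar\Omega\times\R^n$ such that $T-\one_\Omega T_g$ is closed over $\R^d$ and $\la T,\cdot\ra\le(\sfc+|\Omega|)\,\mathsf p$. The last inequality implies that $\Phi(T)+T^{(0)}$ has mass at most $\sfc+|\Omega|$. Testing with $\omega_*$ shows that $T^{(0)}$ has mass $|\Omega|$. Thus $\int\Phi(T)\le\sfc$.

\emph{3rd step: moving away from the boundary.} Fix a small $t>0$ and set $\Omega_0=\Psi_t(\Omega)$, so that $|\Omega\setminus\Omega_0|\le Ct$. Let $T_0$ be the push-forward of $T$ by $(\Psi_t,\tau_R)$. By Lemma~\ref{l:push}, we can take $R$ so large that $\tau_R$ fixes the values of $g$ and $\int\Phi(T_0)\le\sfc+Ct$.

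Let $g_0=g\circ\Psi_t^{-1}$ on $\bar\Omega_0$ and $g_0=g$ outside $\Omega$. These two sets are at distance at least $ct$, and $|\Psi_t^{-1}-\mathrm{id}|\le Ct$. By (Q2), $g_0$ extends to a $C$-Lipschitz $q$-valued map on $\R^d$. The measure $T_0-\one_{\Omega_0}T_{g_0}$ is closed over $\R^d$.

Choose an open set $U$ with $\Omega_0\Subset U\Subset\Omega$, and $\eta\in C_c^\infty(\Omega,[0,1])$ with $\eta=1$ on $U$. Choose a mollifier $\rho$ on $\R^{d+n}$ whose radius is smaller than both $\mathrm{dist}(\Omega_0,\p U)$ and $1/\|\nabla\eta\|_\infty$.

\emph{4th step: flattening the datum.} Fix $\eps>0$. We claim that there is a $C$-Lipschitz $q$-valued map $g_1$, equal to $g_0$ outside $\Omega_0$, with the following property. On finitely many disjoint balls, which cover $\Omega_0$ up to measure $\eps/(1+\|\rho\|_\infty)$, its sheets are affine maps with slopes in $\cS$ whose graphs pass through points of $\mathbb Q\cG$.

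To see this, let $\eps'>0$ be small. By (Q2) and Vitali's theorem, we can cover $\Omega_0$ up to measure $\eps'$ by finitely many disjoint balls $B(x_i,r_i)\subset\Omega_0$, on each of which $g_0$ is within $\eps'r_i$ of a map with $q$ affine sheets of slope at most $C$. By density, these sheets can be taken of the required kind. Use them on $B(x_i,(1-\eps')r_i)$, and keep $g_0$ outside the balls $B(x_i,r_i)$. The resulting partial map is $C$-Lipschitz, and (Q2) extends it. This proves the claim.

List the affine sheets as $\ell_i:B_i\to\R^n$, with slopes $A_i'$, and set
\[
\theta_i'(z)=\frac1q\int_{B_i}\rho\big(z-(x,\ell_i(x))\big)\,\dd x,\qquad\hat G=(\one_{\Omega_0}\hat T_{g_1})*\rho .
\]
Then $|\hat G-\sum_i\theta_i'M(A_i')|\le C\eps$. The field $(T_0-\one_{\Omega_0}T_{g_1})*\rho$ is smooth and closed over $\R^d$. Let $\hat T$ be its completion from Lemma~\ref{l:complete}. All these fields have compact support in a set $O$, the product of $U$ and a cube, that does not depend on $\eps$.

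The projection of $\hat T+\hat G$ onto $V$ is $T_0*\rho$. Applying Lemma~\ref{l:slopes} to $\hat T+\hat G$, we obtain $\theta_j\ge0$ and $A_j\in\cS$ with
\[
\Big|\hat T-\sum_j\theta_jM(A_j)+\sum_i\theta_i'M(A_i')\Big|\le C\eps,\qquad\sum_jW(A_j)\int\theta_j\le\sfc+Ct+\eps|O| .
\]
Proposition~\ref{p:poly} now gives $P_h$ and $Y_h$ with
\begin{equation}\label{e:signed}
\Big|P_h-\sum_j[\theta_j,A_j]_h+\sum_i[\theta_i',A_i']_h\Big|\le Y_h .
\end{equation}

\emph{5th step: the competitor.} We cancel the negative part of $P_h$ with translates of $g_1$. Let $h\to0$ along values for which the entire graph of each $\ell_i$ meets $h\cG$. For $a=(a',a'')\in h\cG\cap\operatorname{supp}\rho$, let $g^a(x)$ be the translate of $g_1(x-\eta(x)a')$ by $\eta(x)a''$. This map is $C$-Lipschitz and equals $g_0$ near $\p\Omega$. Over $U$, its graph is that of $g_1$ translated by $a$. Choose rational weights $w_a\ge0$ with $|w_a-h^{d+n}\rho(a)|\le h^{d+n+1}$. Then $\sum_aw_a\to1$.

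Take $z\in\Pi_{A_i'}+h\cG$. The $a\in h\cG$ for which $z-a$ lies on the entire graph of $\ell_i$ form a coset of $h(\Pi_{A_i'}\cap\cG)$. The projection of this coset to $\R^d$ has covolume $h^d/\kappa_{A_i'}$. Hence the translates of the $i$-th sheet contribute to $\sum_aw_ag^a$, at $z$, a multiplicity that is a Riemann sum, equal to
\[
h^n\kappa_{A_i'}\theta_i'(z)+\mathcal O(h^{n+1}).
\]
After enlarging $Y_h''$ by planes of total weight $\mathcal O(h)$, we deduce from \eqref{e:signed} that $\sum_aw_ag^a+P_h+Y_h\ge0$.

Finally, replace each affine map $\ell$ in $Y_h$ by the $q$-valued map whose value at $x$ is the image of $g_0(x)$ under $y\mapsto y+\eta(x)(\ell(x)-y)$. Call the result $\tilde Y_h$. It agrees with $Y_h$ over $U$, hence over the support of $P_h$. By Lemma~\ref{l:sum},
\[
\sum_aw_ag^a+P_h+\tilde Y_h=m_hu_h,
\]
where $u_h$ is a Lipschitz multivalued map equal to $g_0$ near $\p\Omega$, and $m_h\ge\sum_aw_a$. Extended by $g$, it is a competitor for $D_Q$ for some multiple $Q$ of $q$.

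By the same lemma, the energies of the three terms add up. Put $I=q^{-1}\sum_i|B_i|W(A_i')$. Each $g^a$ has energy at most $I+C(t+\eps)$. By \eqref{e:signed} and \eqref{e:riemann}, the upper limit of the signed energy of $P_h$ is at most $\sfc+Ct-I+C_t\eps$, where $C_t$ does not depend on $\eps$. The upper limit of the energy of $\tilde Y_h$ is at most $C_t\eps$. Altogether,
\[
\inf_lD_{lq}\le\sfc+Ct+C_t\eps .
\]
We let $\eps\to0$ and then $t\to0$.
\end{proof}

\subsection{Genuinely diffuse case}\label{s:ex}

We finish with two examples in which diffuse measures do strictly better than multivalued maps of any multiplicity. We identify $\R^2$ with $\mathbb C$ and write $B$ for the unit disc. For an integer $\nu\ge2$, put $\chi_\nu(x,y)=\big|y^\nu-x/|x|\big|$. Holomorphic multivalued maps are known to minimize Almgren's energy \cite{Alm,Sp}. We need a stable version of the underlying calibration argument, uniform in $Q$.

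\begin{lem}\label{l:wind}
Let $d=n=2$, and let $u\in W^{1,2}(B,\cA_Q)$ have all its values in $\bar B$. If $S=\{r<|x|<r+t\}$ with $\frac12\le r<r+t<1$, then
\[
\Dir_Q(u)\ge\frac{2\pi}\nu-\frac{C_\nu}t\Big(\int_{S\times\R^2}\chi_\nu^2\,\dd u\Big)^{1/2}\Big(\int_{S\times\R^2}(1+|Du|^2)\,\dd u\Big)^{1/2},
\]
where $C_\nu$ depends only on $\nu$.
\end{lem}

\begin{proof}
Let $\omega_0=y_1\dd y_2-y_2\dd y_1=|y|^2\,\dd\arg y$. Then $\la\dd\omega_0,M(A)\ra=2\det A\le|A|^2$. Let $\psi$ be a smooth function on $\{\frac12\le|x|\le1\}\times\mathbb C$ that equals $\nu^{-1}\operatorname{Arg}(y^\nu\bar x)$ near $\{\chi_\nu=0\}$. The form
\[
\omega_1=\omega_0-\nu^{-1}\dd\arg x-\dd\psi
\]
equals $(|y|^2-1)\,\dd\arg y$ near that set. Hence $|\omega_1|\le C_\nu\chi_\nu$ for $|y|\le1$.

Take a smooth radial cutoff $\eta(x)\in[0,1]$, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge r+t$, with $|\nabla\eta|\le2/t$. Testing \eqref{e:Tu} with $\eta\omega_0$ and with $\psi\,\dd\eta$, we obtain
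\[
\Dir_Q(u)\ge\la T_u,\eta\,\dd\omega_0\ra=-\la T_u,\dd\eta\wedge\omega_0\ra=\frac{2\pi}\nu-\la T_u,\dd\eta\wedge\omega_1\ra .
\]
Since $|\la\dd\eta\wedge\omega_1,M(A)\ra|\le C_\nu t^{-1}\chi_\nu(1+|A|)$, the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{example}[The square root]\label{ex:root}
Let $\Omega=B$, $n=2$ and $u(x)=\frac12(\delta_{\sqrt x}+\delta_{-\sqrt x})$, so that $\Dir_2(u)=\pi$.

\emph{Multivalued maps cannot do better.} Let $u_j$ be multivalued maps of arbitrary multiplicities $Q_j$, with values in $\bar B$ and bounded energy, such that $b_j:=\int\chi_2^2\,\dd u_j^b\to0$. We claim that
\begin{equation}\label{e:lower}
\liminf_j\Dir_{Q_j}(u_j)\ge\pi .
\end{equation}
The functions $\phi_j(x)=(\int\chi_2^2\,\dd(u_j)_x)^{1/2}$ are bounded in $H^1(\{\frac12<|x|<1\})$, and their traces on $\p B$ have squared norm $b_j$. On $S=\{1-2t<|x|<1-t\}$ we therefore have $\int_S\phi_j^2\le C(tb_j+t^2)$. Fix an integer $L\ge2$. The annuli with $t=2^{-i}$, $L<i\le2L$, are disjoint, so on one of them $\int_{S\times\R^2}(1+|Du_j|^2)\,\dd u_j\le C/L$. Lemma~\ref{l:wind} gives
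\[
\Dir_{Q_j}(u_j)\ge\pi-C(4^Lb_j+1)^{1/2}L^{-1/2}.
\]
Letting $j\to\infty$ and then $L\to\infty$ proves \eqref{e:lower}. Projection onto $\bar B$ does not increase the energy. So the $Q$-valued Dirichlet problem with the boundary values of $u$ has value $\pi$ for every even $Q$.

\emph{A diffuse map does better.} We randomize the position of the branch point. Take $\eta\in C_c^\infty(B)$ with $\eta=1$ for $|x|\le\frac12$, and set $u^a(x)=u(x-\eta(x)a)$ for small $a\in\mathbb C$. Let $H$ be the differential of the diffeomorphism $x\mapsto x-\eta(x)a$. Since $Du$ is conformal, changing variables multiplies the energy density of $u$ by $|H|^2/(2\det H)=1+\mathcal O(|a|^2)$. Hence $\Dir_2(u^a)\le\pi+C|a|^2$.

Let $\rho$ be a smooth probability density on $\mathbb C$ that is positive exactly on $B$, and put
\[
\gamma^\eps=\int u^{\eps a}\rho(a)\,\dd a,\qquad v\gamma^\eps=\int Du^{\eps a}\,u^{\eps a}\rho(a)\,\dd a .
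\]
Then $\gamma^\eps=u$ near $\p B$, and $v$ is a velocity field of $\gamma^\eps$. By Jensen's inequality, $\int|v|^2\dd\gamma^\eps\le\pi+C\eps^2$. For $|x|<\frac12$, the measure $\gamma^\eps$ has density $\eps^{-1}\varrho(x/\eps,y/\sqrt\eps)$, where $\varrho(x,y)=2|y|^2\rho(x-y^2)$. There the first column of $v$ is $v_1(y)=1/(2y)$.

The planar field $v_1$ has curl $-\operatorname{Im}(y^{-2})$, which does not vanish on any open set. So there is a smooth field $w=\nabla_y^\perp\varphi$, compactly supported in $\{|x|<1,\ \varrho>0\}$, with $\iint v_1\cdot w<0$. After multiplying $w$ by a small positive constant, we have
\[
-c:=\iint\Big(2v_1\cdot w+\frac{|w|^2}\varrho\Big)\dd x\,\dd y<0 .
\]
Adding $\eps^{-3/2}w(x/\eps,y/\sqrt\eps)$ to $v_1\gamma^\eps$ preserves \eqref{e:CE}. By scaling, it changes $\int|v|^2\dd\gamma^\eps$ by $-c\eps$. Hence, for small $\eps$,
\begin{equation}\label{e:upper}
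\Dir(\gamma^\eps)\le\pi+C\eps^2-c\eps<\pi .
\end{equation}
Thus $u$ is not harmonic as a Wasserstein-valued map, and the $Q$-valued Dirichlet problems do not converge to the Wasserstein one.

\emph{The Neumann problem.} Let $F=0$ and $F_b=\lambda G$, where $G\ge0$ is continuous on $\p B\times\R^2$, vanishes exactly on $\{y^2=x\}$, and is comparable to $|y|^2$ for large $|y|$. This includes \cite[Example 3.14]{KLV}. By \eqref{e:upper}, $\sup_\lambda\sfe(\lambda)<\pi/2$, and the competitor $u$ gives $\sfe_\infty(\lambda)\le\pi/2$.

By Theorem~\ref{t:neu}, there are multivalued maps $u_\lambda$ with total energy at most $\sfe_\infty(\lambda)+1/\lambda$. They satisfy $\int G\,\dd u^b_\lambda\to0$ as $\lambda\to\infty$, so \eqref{e:lower} applies to their projections onto $\bar B$. Hence $\sfe_\infty(\lambda)\to\pi/2$. Finally, $\sfe_1(\lambda)\to\infty$, as in \cite{KLV}: otherwise a weak limit of classical minimizers would have a trace in $H^{1/2}(\p B)$ whose square is $x$, and no such function exists. We conclude that, for all large $\lambda$,
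\[
\sfe(\lambda)<\lim_{Q\to\infty}\sfe_Q(\lambda)<\sfe_1(\lambda).
\]
\end{example}

\begin{example}[A Lipschitz map with infinite limit energy]\label{ex:lip}
Let $d,n\ge2$ and $p\ge2$. Fix a Lipschitz function $s:[0,1]\to[0,1]$ that equals $0$ on $[\frac12,\frac34]$ and $1$ outside $[\frac14,\frac78]$. For $x\in B$, let $\gamma^\nu_x$ be the law of
\[
\exp\Big(\frac{\mathrm i}\nu\big(\arg x+2\pi X_1+2\pi s(|x|)X_2\big)\Big),
\]
where $X_1$ and $X_2$ are independent and uniform on $\{0,\dots,\nu-1\}$ and $[0,1]$, respectively. Where $s=1$, this law is the uniform measure on the unit circle. For $|x|\ge\frac14$, the map $\gamma^\nu$ is an average of $\nu$-valued maps with slopes at most $C/\nu$. Hence it is $C/\nu$-Lipschitz for the Wasserstein distance, and it has a velocity field bounded by $C/\nu$. On $S=\{\frac12<|x|<\frac34\}$, it is concentrated on $\{\chi_\nu=0\}$.

The domain $\Omega$ contains the product of a square of side $2c$ and a cube $I\subset\R^{d-2}$; we set $|I|=1$ if $d=2$. The square contains disjoint discs $B_\nu$ of radii $c/\nu$, $\nu\ge2$, because those with $2^j\le\nu<2^{j+1}$ fit in a row of height $2^{1-j}c$. Define $\gamma$, as a function of $(x_1,x_2)$ alone, to be the rescaled copy of $\gamma^\nu$ on $B_\nu$, and the uniform measure on the unit circle of $\R^2\subseteq\R^n$ elsewhere. Then $\gamma$ is Lipschitz and has a bounded velocity field, so $\cW(\gamma)<\infty$.

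Suppose that $\cW_\infty(\gamma)<\infty$. By Theorem~\ref{t:main}, there are $u_Q\to\gamma$ with $\cW_Q(u_Q)$ bounded, and hence with $\Dir_Q(u_Q)$ bounded. After projection, we may assume that their values lie in the closed unit disc of $\R^2$. Apply the rescaled Lemma~\ref{l:wind} on almost every slice of $B_\nu\times I$, and integrate over $I$. The error term tends to zero, by weak convergence and the Cauchy--Schwarz inequality. Therefore
\[
\liminf_Q\int_{B_\nu\times I\times\R^n}|Du_Q|^2\,\dd u_Q\ge\frac{2\pi|I|}\nu\qquad\text{for every }\nu\ge2 .
\]
Since $\sum1/\nu$ diverges, this is a contradiction, and $\cW_\infty(\gamma)=\infty$. For every exponent $1<p<2$, by contrast, the same map is a limit in energy of multivalued maps.
\end{example}

\appendix
\section{Approximation of closed measures}\label{s:app}

Let $\tau_R:\R^n\to\R^n$ be smooth, bounded and $1$-Lipschitz, with $\tau_R(y)=y$ for $|y|\le R$. Gluing the inward directions of finitely many boundary charts by a partition of unity gives a field $X\in C_c^\infty(\R^d,\R^d)$ with the following property. For small $t>0$, the diffeomorphism $\Psi_t=\mathrm{id}+tX$ satisfies
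\[
\mathrm{dist}\big(\Psi_t(\bar\Omega),\R^d\setminus\Omega\big)\ge ct .
\]

Let $\Theta(x,y)=(\Psi(x),\tau(y))$, where $\Psi$ is $\Psi_t^{\pm1}$ or the identity, and $\tau$ is $\tau_R$ or the identity. We push finite $V$-valued measures forward as currents: $\la\Theta_\#T,\zeta\ra=\la T,\Theta^*\zeta\ra$. The pull-back $\Theta^*$ preserves the vertical degree and commutes with $\dd$. Hence $\Theta_\#T$ is closed over $\Psi(U)$ if $T$ is closed over $U$. If $T^{(0)}=\gamma$, then $(\Theta_\#T)^{(0)}$ is the map $x\mapsto\tau_\#\gamma_{\Psi^{-1}(x)}$.

\begin{lem}\label{l:push}
Let $T$ be a finite $V$-valued measure with $\int\Phi(T)<\infty$. Then
\begin{gather*}
\limsup_{R\to\infty}\int\Phi\big((\mathrm{id},\tau_R)_\#T\big)\le\int\Phi(T),\\
\int\Phi\big((\Psi_t^{\pm1},\mathrm{id})_\#T\big)\le(1+Ct)\int\Phi(T)+Ct\int T^{(0)} .
\end{gather*}
\end{lem}

\begin{proof}
The linear map $L_z$ induced on $\Lambda$ by $D\Theta(z)$ sends $M(A)$ to $\det D\Psi\cdot M(D\tau\,A\,(D\Psi)^{-1})$. Suppose that, for some $a>0$ and $b\ge0$,
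\[
\det D\Psi\cdot W\big(D\tau\,A\,(D\Psi)^{-1}\big)\le aW(A)+b\qquad\text{for all }A.
\]
Then $(L_z^*\zeta-b\,\dd x)/a\in Z$ for every $\zeta\in Z$, so $\Phi(L_z\xi)\le a\Phi(\xi)+b\xi^{(0)}$. By \eqref{e:W}, in the first case we can take $(a,b)=(1,0)$ for $|y|<R$ and $(a,b)=(C,C)$ elsewhere. In the second case we can take $(a,b)=(1+Ct,Ct)$. Both claims follow, since $\Theta_\#T$ is the image under $\Theta$ of the measure $L_zT$.
\end{proof}

The next lemma supplies the minors of order greater than $k$. By Lemma~\ref{l:Phi}(i), they carry no energy.

\begin{lem}\label{l:complete}
Let $T$ be a smooth $V$-valued field that is closed over $U$ and vanishes for $y$ outside a closed cube. There is a smooth $\Lambda$-valued field $\hat T$ on $U\times\R^n$ with $\p\hat T=0$ whose projection onto $V$ is $T$. It vanishes for $y$ outside the same cube, and over every open subset of $U$ over which $T$ vanishes.
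\end{lem}

\begin{proof}
Contraction with the volume form identifies $d$-vector fields with $n$-forms, and $\p$ with $\pm\dd$. The part $T^{(j)}$ becomes a form $\sigma_j$ of degree $j$ in $x$ and $n-j$ in $y$. The field $T$ is closed exactly when
\begin{equation}\label{e:ladder}
\dd_x\sigma_j+\dd_y\sigma_{j+1}=0
\end{equation}
for $0\le j<k$. We must define $\sigma_{k+1},\dots,\sigma_n$ so that \eqref{e:ladder} holds for all $j\le n$, with $\sigma_{n+1}=0$.

Suppose that \eqref{e:ladder} holds for $j<l$, where $l\ge1$. Then $\dd_y\dd_x\sigma_l=-\dd_x\dd_y\sigma_l=\dd_x\dd_x\sigma_{l-1}=0$. So $\dd_x\sigma_l$ is $\dd_y$-closed, has compact support in $y$, and has degree $n-l<n$ in $y$. If $l=n$, it therefore vanishes. If $l<n$, the Poincar\'e lemma with compact supports \cite[Section 4]{BT} gives $\sigma_{l+1}$ with $\dd_y\sigma_{l+1}=-\dd_x\sigma_l$. This primitive is given by a linear integral operator that acts only in $y$ and preserves support in the cube. The smoothness and support properties follow.
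\end{proof}

\begin{lem}\label{l:slopes}
Let $O\subset\R^{d+n}$ be open, and let $\hat T\in C_c^\infty(O,\Lambda)$ satisfy $\Phi(\hat T(z))<\infty$ for every $z$. For each $\eps>0$, there are finitely many $A_j\in\cS$ and nonnegative $\theta_j\in C_c^\infty(O)$ such that, everywhere,
\[
\Big|\hat T-\sum_j\theta_jM(A_j)\Big|\le\eps,\qquad\sum_j\theta_jW(A_j)\le\Phi(\hat T)+\eps .
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:Phi}(iii) to $\hat T(z_0)$ for each $z_0\in\operatorname{supp}\hat T$. The two inequalities there are strict, so the matrices can be moved into the dense set $\cS$. As $\hat T$ is continuous and $\Phi\circ\hat T$ is lower semicontinuous, both inequalities remain true for $\hat T(z)$, with the same $a_j$ and $A_j$, in a neighbourhood of $z_0$ contained in $O$.

Cover $\operatorname{supp}\hat T$ by finitely many of these neighbourhoods. Take smooth nonnegative functions, compactly supported in them, whose sum is at most $1$ and equals $1$ on $\operatorname{supp}\hat T$. The products of these functions with the corresponding $a_j$ are the required $\theta_j$.
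\end{proof}

\end{document}
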